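\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amssymb}
\usepackage[british]{babel}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{L}}
\newcommand{\F}{\mathcal{F}}

\title{Two interacting birth-and-death processes:\\ a proof by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\small
Menshikov and Shcherbakov proved that two competing birth-and-death processes with polynomial
rates either explode along a ray, or escape to infinity in a strip of explicit width and keep
returning to each of its lines. We give a short proof of this theorem.
The two families of Lyapunov functions in the original proof are replaced by the observation
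that upward and downward steps between two neighbouring lines alternate.
One argument covers every width, the critical exponents and the explosive case.
We also give short proofs of the other two theorems of their paper, and remove an assumption
from one of them.
}
\end{abstract}

\section{Introduction}

A birth-and-death process is a continuous time Markov chain (CTMC) on
$\Z_{+}=\{0,1,2,\ldots\}$ that moves by unit steps. Its recurrence and its explosion are decided
by the convergence of explicit series (e.g., see \cite{Anderson}). There is no such general test
for two processes that interact.

This paper concerns the interacting pair $\xi(t)=(\xi_1(t),\xi_2(t))\in\Z_{+}^2$ of
Menshikov and Shcherbakov \cite{MS}. It is specified by two positive functions $F$ and $G$.
In state $(x,y)$ the first component increases by one at rate $F(x)G(y)$, the second increases
by one at rate $F(y)G(x)$, and each non-zero component decreases by one at rate $1$.

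The main result of \cite{MS}, Theorem~\ref{T3} below, deals with $F(x)=(x+1)^{\lambda_1}$ and
$G(x)=(x+1)^{-\lambda_2}$, where $0<\lambda_1<\lambda_2$. One component then tends to infinity.
If $\lambda_1\leq 1$, the other eventually stays in $\{0,\ldots,k\}$, where
$k=\lfloor(1-\lambda_1)/\lambda_2\rfloor$, and takes each of these values at arbitrarily large
times. If $\lambda_1>1$, it freezes and the chain explodes.

In \cite{MS} confinement to the strip is obtained from a family of Lyapunov functions whose $k+1$
exponents solve a system of inequalities. The returns to the top line require a second family,
with a separate choice of parameters in the critical case $\lambda_1+k\lambda_2=1$.
Explosion requires one more Lyapunov function. We know of no other proof.
The closest later work is by Shcherbakov and Volkov \cite{SV}, who found strips with $k=1$ and
$k=2$ for other competition processes. They prove confinement by adapting the functions of
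\cite{MS}, and oscillation by the conditional Borel--Cantelli lemma. They mention the present
model as one where a direct probabilistic argument might be cumbersome.

We give a direct argument. After $n$ jumps the larger component is of order $n$.
So the smaller one, when at a given level, steps up with probability of order
$n^{-\lambda_1-\lambda_2}$ and, unless it is zero, down with probability of order
$n^{-\lambda_1}$. Give the $n$th jump the weight $n^{-s}$. Steps up and down between two
neighbouring levels alternate, so their total weights are finite or infinite together.
This allows us to trade one level for one factor $n^{-\lambda_2}$, and after $j$ such trades the
question of returns to level $j$ becomes that of the divergence of
$\sum_n n^{-\lambda_1-j\lambda_2}$.

The idea of balancing weighted occupation sums across an edge comes from the theory of simulated
annealing. It underlies the orders of recurrence of Connors and Kumar \cite{CK}; see Borkar
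\cite{Borkar} for a pathwise version. Our contribution is to notice that it applies here, with the
larger component acting as the cooling schedule. We use no result of \cite{MS}, \cite{SV},
\cite{CK} or \cite{Borkar}. The standard facts that we need, besides the convergence of
non-negative supermartingales and optional stopping, are stated in the Appendix.

\section{Results}

The initial state is arbitrary and fixed. Write $r=F(x)G(y)$ and $u=F(y)G(x)$ for the rates of
the jumps from $(x,y)$ to the right and up. The total jump rate is
$$\gamma(x,y)=r+u+1_{\{x>0\}}+1_{\{y>0\}},$$
and the generator is
\begin{align*}
\G f(x,y)&=r\,(f(x+1,y)-f(x,y))+1_{\{x>0\}}(f(x-1,y)-f(x,y))\\
&\quad+u\,(f(x,y+1)-f(x,y))+1_{\{y>0\}}(f(x,y-1)-f(x,y)).
\end{align*}
Let $\zeta(n)=(\zeta_1(n),\zeta_2(n))$ be the state after $n$ jumps, and let $(\F_n)$ be its
natural filtration. This discrete time chain is irreducible, and $\xi$ is transient exactly when
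$\zeta$ is. We write $F\uparrow\infty$ if $F$ is non-decreasing and tends to infinity, and
$F\downarrow0$ if $F$ is non-increasing and tends to zero.

The theorems are numbered as in \cite{MS}. Our goal is Theorem~\ref{T3}. The first two are
included because they take only a few more lines.

\begin{theorem}
\label{T1}
The following classification holds.
\begin{itemize}
\item[1)] Suppose that $F\downarrow 0$.

a) If $G\downarrow0$, or if $G\uparrow\infty$ and $F(x-1)G(x)\to0$, then $\xi$ is positive
recurrent.

b) If $G$ is non-decreasing and $F(x)G(x)\to\infty$, then $\xi$ is transient.

\item[2)] Suppose that $F\uparrow\infty$. If $G\uparrow\infty$, or if $G\downarrow0$ and
$F(x)G(x)$ tends to $0$ or to $\infty$, then $\xi$ is transient.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{T2}
If $F\downarrow0$, $G\uparrow\infty$ and $F(x)G(x)\to\infty$, then almost surely
\begin{itemize}
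\item[1)] $\zeta$ visits the diagonal infinitely often;
\item[2)] $\zeta_1(n)/\zeta_2(n)\to1$.
\end{itemize}
\end{theorem}

\begin{rem}
{\rm
Part 2) says that $\zeta$ eventually stays in each cone $\{\delta x\leq y\leq\delta^{-1}x\}$,
$0<\delta<1$. In \cite{MS} this is proved under the extra assumption that
$F(x+a)G(x+b)/(F(x)G(x))\to1$ for all $a$ and $b$.
}
\end{rem}

\begin{theorem}
\label{T3}
For $F(x)=(x+1)^{\lambda_1}$ and $G(x)=(x+1)^{-\lambda_2}$ with $0<\lambda_1<\lambda_2$,
the CTMC $\xi$ is transient and behaves as follows.
\begin{itemize}
\item[1)] Suppose that $\lambda_1\leq1$, and define $k\in\Z_{+}$ by
$$\lambda_1+k\lambda_2\leq1<\lambda_1+(k+1)\lambda_2.$$
Then $\xi$ does not explode. Let $H$ be the event that $\xi_1(t)\to\infty$, that $\xi_2(t)\leq k$
for all large $t$, and that $\{t:\xi_2(t)=j\}$ is unbounded for every $j=0,\ldots,k$.
Let $V$ be the same event with the components exchanged. Then $\P(H)=\tilde p$ and
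$\P(V)=1-\tilde p$, where $\tilde p\in(0,1)$ depends on the initial state.

\item[2)] Suppose that $\lambda_1>1$. Then almost surely the explosion time $\tau_{exp}$ is
finite, and there are random $m\in\Z_{+}$ and $\tau<\tau_{exp}$ such that on $[\tau,\tau_{exp})$
one component is equal to $m$, while the other exceeds $m$ and tends to infinity.
\end{itemize}
\end{theorem}

\section{Proofs}

Statements about trajectories are understood to hold almost surely. Put
$$X_n=\max(\zeta_1(n),\zeta_2(n)),\qquad Y_n=\min(\zeta_1(n),\zeta_2(n)).$$
The model and all our test functions are symmetric in $x$ and $y$, so we compute $\G f$ only for
$y\leq x$. The mean increment of $f$ in one step of $\zeta$ is $\G f/\gamma$.
If the increments of $f$ are bounded, then
\begin{equation}
\label{doob}
f(\zeta(n))=f(\zeta(0))+\sum_{i=0}^{n-1}\frac{\G f(\zeta(i))}{\gamma(\zeta(i))}+M_n,
\qquad M_n=o(n),
\end{equation}
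because $M_n$ is a martingale with bounded increments (Theorem~\ref{LLN}).

We use two standard drift lemmas, which are proved in Sections~\ref{PL1} and~\ref{PL2}.
The first is a form of \cite[Theorem 2.2.7]{FMM}.

\begin{lemma}
\label{L1}
Let $f:\Z_{+}^2\to\R$ be unbounded above and change by at most $2$ in one jump.
If $\G f\geq\gamma/3$ outside a finite set, then $\zeta$ is transient and $f(\zeta(n))\geq n/4$
for all large $n$.
\end{lemma}

\begin{lemma}
\label{L2}
Let $f:\Z_{+}^2\to\Z_{+}$ satisfy $\G f\leq0$ wherever $f>0$. Then the sequence $f(\zeta(n))$ is
zero infinitely often or is eventually constant.
\end{lemma}

The proof of Theorem~\ref{T3} in Section~\ref{PT3} does not depend on Sections~\ref{PT1}
and~\ref{PT2}, and can be read first.

\subsection{Proof of Theorem~\ref{T1}}
\label{PT1}

\paragraph{{\it Proof of Part 1)a).}}
Take $f(x,y)=\max(x,y)+\frac12\,1_{\{x=y\}}$. For $y\leq x$ and $x\geq1$,
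$$
\G f(x,y)=\begin{cases}
r+\frac12F(x-1)G(x)-\frac12,& y=x-1,\\
r-1,&\text{otherwise}.
\end{cases}
$$
Under either assumption $F(x-1)G(x)\to0$ and $r\leq F(x)\max(G(0),G(x))\to0$ as $x\to\infty$.
So $\G f\leq-1/4$ outside a finite set, and Theorem~\ref{Foster} applies.

\paragraph{{\it Proof of Parts 1)b) and 2).}}
The case $F\uparrow\infty$, $F(x)G(x)\to0$ is covered by Proposition~\ref{P1} below.
In the other cases $\gamma(x,y)\to\infty$ as $x\to\infty$, uniformly in $y\leq x$.
Indeed, $u\geq F(x)G(x)$ in Part 1)b), and $r\geq F(x)\min(G(0),G(x))$ in Part 2).
As in \cite{MS}, take $f(x,y)=x+y$. Then $\G f\geq\gamma-4\geq\gamma/3$ outside a finite set,
and Lemma~\ref{L1} applies.

\subsection{Proof of Theorem~\ref{T2}}
\label{PT2}

\paragraph{{\it Proof of Part 1).}}
Here we follow \cite{MS} and take $f(x,y)=|x-y|$. For $y<x$ we have $r\leq u$, so
$\G f=r-u-1+1_{\{y>0\}}\leq0$. Since $f(\zeta(n))$ changes at every step, it is zero infinitely
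often by Lemma~\ref{L2}.

\paragraph{{\it Proof of Part 2).}}
For the same $f$, the ratio $\G f/\gamma$ is $1$ on the diagonal and non-positive elsewhere.
Subtracting from (\ref{doob}) the same identity at the last visit to the diagonal up to time $n$,
we get, for large $n$,
$$X_n-Y_n\leq1+2\max_{i\leq n}|M_i|=o(n).$$
The application of Lemma~\ref{L1} in Section~\ref{PT1} gives $X_n+Y_n\geq n/4$ for large $n$.
Hence $Y_n/X_n\to1$.

\subsection{Proof of Theorem~\ref{T3}}
\label{PT3}

We first show that the larger component grows linearly in the number of jumps.
The test function is a variant of the one used for transience in \cite{MS}.

\begin{prop}
\label{P1}
If $F\uparrow\infty$ and $F(x)G(x)\to0$, then $\zeta$ is transient and
\begin{equation}
\label{linear}
n/4\leq X_n-Y_n\leq X_n\leq 2n\qquad\text{for all large }n.
\end{equation}
\end{prop}
{\it Proof of Proposition~\ref{P1}.}
Take $f(x,y)=\max(x-2y,\,y-2x)$. This function is at least $x-2y$ everywhere, with equality when
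$y\leq x$. So for $y\leq x$ and $x\geq1$ we have $\G f\geq r-1-2u+2\cdot1_{\{y>0\}}$, that is,
$$
3\G f-\gamma\geq\begin{cases}
2r-7u+1,& y>0,\\
2F(x)G(0)-7u-4,& y=0.
\end{cases}
$$
Since $u\leq F(x)G(x)\to0$ and $F(x)\to\infty$, the right side is positive for all large $x$ and
all $y\leq x$. Lemma~\ref{L1} gives transience and $X_n-2Y_n\geq n/4$ for large $n$.
Finally, $X_n\leq X_0+n$. \hfill$\square$

\medskip

From now on $F$ and $G$ are as in Theorem~\ref{T3}, so Proposition~\ref{P1} applies.
By (\ref{linear}) the chain eventually avoids the diagonal, which it cannot jump over.
So from some time on $X_n$ is one fixed component, tending to infinity, and $Y_n$ is the other.

Write $a_n\asymp b_n$ if $C^{-1}b_n\leq a_n\leq Cb_n$ for all large $n$, where $C$ may be random.
For each fixed $j$,
\begin{equation}
\label{rate}
\gamma(x,j)/x^{\lambda_1}\to G(j)>0\qquad\text{as }x\to\infty.
\end{equation}
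Thus $\gamma(\zeta(n))\asymp n^{\lambda_1}$ if $(Y_n)$ is bounded, and Theorem~\ref{Expl} shows that
\begin{equation}
\label{expl}
\text{if $(Y_n)$ is bounded, then}\quad\tau_{exp}<\infty\iff\lambda_1>1.
\end{equation}

It remains to describe $(Y_n)$. As noted in \cite{MS}, it has non-positive drift away from zero.
Indeed, $f(x,y)=\min(x,y)$ is at most $y$ everywhere, with equality when $y\leq x$, so
$\G f\leq u-1\leq(x+1)^{\lambda_1-\lambda_2}-1\leq0$ for $0<y\leq x$. By Lemma~\ref{L2},
\begin{equation}
\label{dich}
\text{$(Y_n)$ is zero infinitely often or is eventually constant.}
\end{equation}
For $j\geq 1$ let $N_j$ be the total number of steps of $(Y_n)$ between $j-1$ and $j$, in either
direction. For $j\geq0$ put
$$S_j(s)=\sum_{n\geq1}n^{-s}\,1_{\{Y_n=j\}}.$$
Note that $S_j(s)$ is non-increasing in $s$, and finite if $s>1$. The next lemma is the key step.
It is proved in Section~\ref{PL3}.

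\begin{lemma}
\label{L3}
For every $j\geq1$, the quantities
$$N_j,\quad S_j(\lambda_1),\quad S_{j-1}(\lambda_1+\lambda_2),\quad\ldots,\quad
S_0(\lambda_1+j\lambda_2)$$
are almost surely either all finite or all infinite.
\end{lemma}

\subsubsection{Proof of Part 1) of Theorem~\ref{T3}}

If $(Y_n)$ were eventually equal to some $j\geq1$, we would have $N_j<\infty$ and, as
$\lambda_1\leq1$, $S_j(\lambda_1)=\infty$. Lemma~\ref{L3} excludes this. So $Y_n=0$ infinitely
often, by (\ref{dich}).

Since $\lambda_1+(k+1)\lambda_2>1$, the sum $S_0(\lambda_1+(k+1)\lambda_2)$ is finite, and hence
so is $N_{k+1}$. As $(Y_n)$ keeps returning to $0$, it follows that $Y_n\leq k$ for all large $n$.

Suppose that $k\geq1$ and $N_k<\infty$. Then, by Lemma~\ref{L3},
$$
\sum_{n\geq1}n^{-\lambda_1-k\lambda_2}\,1_{\{Y_n\leq k\}}
=\sum_{j=0}^kS_j(\lambda_1+k\lambda_2)
\leq\sum_{j=0}^kS_j(\lambda_1+(k-j)\lambda_2)<\infty.
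$$
This is impossible, because $Y_n\leq k$ for large $n$ and $\lambda_1+k\lambda_2\leq1$.
Thus, whatever $k$ is, $(Y_n)$ visits both $0$ and $k$ infinitely often, and therefore every level
between them as well.

By (\ref{expl}) there is no explosion. So the jump times tend to infinity, and we have proved that
$\P(H\cup V)=1$. The events $H$ and $V$ are disjoint. By symmetry each has probability $1/2$ for
the chain started at the origin. The origin can be reached from every state, so both events have
positive probability for every initial state. \hfill$\square$

\subsubsection{Proof of Part 2) of Theorem~\ref{T3}}

Now $\lambda_1>1$, so $S_1(\lambda_1)<\infty$, and $N_1<\infty$ by Lemma~\ref{L3}.
Hence, if $(Y_n)$ is zero infinitely often, it is eventually zero. So in both cases of
(\ref{dich}) it is eventually equal to some $m$. By (\ref{expl}) the chain explodes.
For $\tau$ take a jump time from which on $Y_n=m$ and (\ref{linear}) holds. \hfill$\square$

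\subsection{Proof of Lemma~\ref{L1}}
\label{PL1}

Let $B$ be a non-empty finite set outside which $\G f\geq\gamma/3$, and let
$\Delta=f(\zeta(n+1))-f(\zeta(n))$. Since $e^{-v}\leq1-v+v^2$ for $|v|\leq1$,
$$\E\big(e^{-\Delta/12}\,\big|\,\F_n\big)\leq1-\frac1{36}+\frac4{144}=1
\qquad\text{on }\{\zeta(n)\notin B\}.$$
So $e^{-f(\zeta(n))/12}$, stopped on hitting $B$, is a positive supermartingale.
By optional stopping, the chain started at $z$ hits $B$ with probability at most
$\exp((\max_Bf-f(z))/12)$, which is less than $1$ for some $z$. Being irreducible, the chain is
transient. Hence, from any initial state, it visits $B$ finitely often, and (\ref{doob}) gives
$\liminf f(\zeta(n))/n\geq1/3$. \hfill$\square$

\subsection{Proof of Lemma~\ref{L2}}
\label{PL2}

For each $N$, the sequence $f(\zeta(n))$, $n\geq N$, stopped at its first zero, is a non-negative
supermartingale. It converges and is integer valued, so it is eventually constant.
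If $f(\zeta(n))$ has only finitely many zeros, then for some $N$ the stopping never occurs.
\hfill$\square$

\subsection{Proof of Lemma~\ref{L3}}
\label{PL3}

Fix $j\geq1$ and $s\geq0$, and put
$$U_n=1_{\{Y_n=j-1,\ Y_{n+1}=j\}},\qquad D_n=1_{\{Y_n=j,\ Y_{n+1}=j-1\}}.$$
The steps counted by $U_n$ and by $D_n$ alternate, and the weights $n^{-s}$ are non-increasing.
So each of the sums $\sum_{n\geq1}n^{-s}U_n$ and $\sum_{n\geq1}n^{-s}D_n$ is at most $1$ plus the
other.

Off the diagonal, $Y_n$ changes exactly when the smaller component jumps. Therefore, by
(\ref{linear}) and (\ref{rate}), for large $n$,
\begin{align*}
\E(D_n\,|\,\F_n)&=\frac{1}{\gamma(X_n,j)}\,1_{\{Y_n=j\}}
\asymp n^{-\lambda_1}\,1_{\{Y_n=j\}},\\
\E(U_n\,|\,\F_n)&=\frac{F(j-1)G(X_n)}{\gamma(X_n,j-1)}\,1_{\{Y_n=j-1\}}
\asymp n^{-\lambda_1-\lambda_2}\,1_{\{Y_n=j-1\}}.
\end{align*}
Applying the conditional Borel--Cantelli lemma (Theorem~\ref{BC}) to $n^{-s}D_n$ and to
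$n^{-s}U_n$, we obtain
\begin{align*}
S_j(\lambda_1+s)<\infty&\iff\sum_{n\geq1}n^{-s}D_n<\infty\\
&\iff\sum_{n\geq1}n^{-s}U_n<\infty\iff S_{j-1}(\lambda_1+\lambda_2+s)<\infty.
\end{align*}
For $s=0$ the two middle conditions say that $N_j<\infty$. Using the equivalence of the outer
conditions with $(j,s)$ replaced in turn by $(j,0)$, $(j-1,\lambda_2)$, \ldots,
$(1,(j-1)\lambda_2)$ gives the rest of the lemma. \hfill$\square$

\section*{Appendix}

The following standard results were used above. Theorem~\ref{Foster} is needed only for
Theorem~\ref{T1}.

\begin{theorem}
\label{LLN}
{\rm (Strong law for martingales; e.g., \cite[Theorem 2.18]{HH}.)}
If $(M_n)$ is a martingale with uniformly bounded increments, then $M_n/n\to0$ almost surely.
\end{theorem}

\begin{theorem}
\label{BC}
{\rm (L\'evy's conditional Borel--Cantelli lemma; e.g., \cite{Freedman}.)}
Let $(\F_n)$ be a filtration, and let $Z_n\in[0,1]$ be $\F_{n+1}$-measurable. Then almost surely
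the series $\sum_nZ_n$ and $\sum_n\E(Z_n\,|\,\F_n)$ converge or diverge together.
\end{theorem}

\begin{theorem}
\label{Expl}
{\rm (\cite[Theorem 2.3.2]{Norris}, applied conditionally on the jump chain.)}
For a CTMC with jump chain $\zeta$ and total jump rates $0<\gamma<\infty$, almost surely the
explosion time is finite if and only if $\sum_n1/\gamma(\zeta(n))<\infty$.
\end{theorem}

\begin{theorem}
\label{Foster}
{\rm (Foster's criterion in continuous time; \cite{Tweedie}.)}
Let $\G$ be the generator of an irreducible CTMC with finitely many possible jumps from each
state. Suppose that $f\geq0$ has finite sublevel sets and that, for some $\varepsilon>0$,
$\G f\leq-\varepsilon$ outside a finite set. Then the chain is non-explosive and positive
recurrent.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{Freedman} Freedman, D. (1973). Another note on the Borel--Cantelli lemma and the strong
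law, with the Poisson approximation as a by-product.
{\it Annals of Probability}, {\bf 1}, pp.~910--925.
\end{thebibliography}

\end{document}
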